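# N = 4 Supersymmetric Hierarchies From an Energy Dependent Matrix Super Hill Operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce a matrix super Hill operator whose potentials are polynomials of arbitrary degree $n$ in the spectral parameter. It yields $N=4$ supersymmetric hierarchies of KdV and of Harry Dym type in $8n$ fields. They have $n+1$ compatible local Hamiltonian structures, each with a Miura map to a constant one. The energy dependent hierarchies of Liu are their reductions to $4n$ fields. In the KdV case we prove that the number $n+1$ is exact, both for the new hierarchies and for Liu's.

## 1 Introduction

Schrödinger operators with energy dependent potentials entered soliton theory through the work of Jaulent and Miodek [1] and Martínez Alonso [2]. Antonowicz and Fordy [3] showed that a potential of degree $n$ gives flows with $n+1$ local Hamiltonian structures, and they constructed Miura maps for them. The Lie algebraic background is described in [4, 5], and recent bosonic developments can be found in [6].

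Two super versions of this theory are known. The fermionic one [7] extends Kupershmidt's super KdV equation. The supersymmetric one, due to Liu [8], starts from the operator $\varepsilon D^3+uD+\alpha$ with coefficients polynomial in $\lambda$. It has $4n$ component fields and two supersymmetries. For $n=1$ it contains one of the $N=2$ KdV equations [9], equivalently the supersymmetric two boson system. For that system Brunelli and Das [10] found two local Hamiltonian structures and a nonlocal third one.

With four supersymmetries, the basic example is the bi-Hamiltonian $N=4$ KdV hierarchy of Delduc, Ivanov and Krivonos [11]. It is built on the small $N=4$ superconformal algebra. Its Lax operators were found in [12] and a modified hierarchy in [13]. We know of no energy dependent extension of it. We also know of no upper bound for the number of local Hamiltonian structures of these systems or of those in [8].

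This paper improves the result of [8] in two directions.

- For every $n$ we construct hierarchies with four supersymmetries and $n+1$ compatible local Hamiltonian structures, together with Miura maps (Theorem 1 and Proposition 4). They contain the hierarchies of [8] as reductions, and the hierarchy of [11] as the case $n=1$.
- In the KdV case we determine all local Hamiltonian operators of the first nontrivial flow. They form a space of dimension exactly $n+1$, for the $N=4$ system and for the system of [8] (Theorem 2). The bosonic limit of the latter has $2n+1$ such operators, so the bound is caused by the fermions.

The polynomial pencils follow [3, 4], and the use of a Riccati equation follows [8]. That the small $N=4$ algebra is a Hamiltonian reduction of $psl(2|2)$ and has free field realizations is known [14, 15]. We derive the formulas in the form we need. The proof of Theorem 2 uses a non-resonance argument in the manner of [16].

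Section 2 contains the linear problem, the flows and the Hamiltonian operators. Section 3 constructs the Miura maps, which also supply the Jacobi identity used in Section 2. Section 4 proves the upper bound, and Section 5 gives examples.

## 2 Linear Problem

Our fields are $w=(T,V,G,\bar G)$. Here $T$ is an even scalar, $G=(G_1,G_2)^t$ is an odd column, $\bar G=(\bar G_1,\bar G_2)$ is an independent odd row, and
$$V=\begin{pmatrix}h&p\\ q&-h\end{pmatrix},\qquad v^2=h^2+pq,\qquad \sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},$$
with $h,p,q$ even. For an even parameter $\varepsilon$ consider
$$L=\begin{pmatrix}\varepsilon^2\partial^2-\varepsilon T-v^2&-\varepsilon\bar G\\ -G&\varepsilon\partial-V\end{pmatrix}.$$
It acts on $(\psi,\chi)^t$, where $\psi$ is even and $\chi$ is an odd doublet. With $\Psi=(\psi,\varepsilon\psi_x,\chi)^t$, the equation $L(\psi,\chi)^t=0$ becomes
$$\varepsilon\Psi_x=U\Psi,\qquad U=\begin{pmatrix}0&1&0\\ \varepsilon T+v^2&0&\varepsilon\bar G\\ G&0&V\end{pmatrix}.\tag{1}$$

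A covector is $R=(b,Y,\eta,\bar\eta)$, with $b$ and $Y=\begin{pmatrix}\nu&y_+\\ y_-&-\nu\end{pmatrix}$ even, $\eta$ an odd column and $\bar\eta$ an odd row. Gradients and adjoints refer to the pairing
$$\langle R,\dot w\rangle=\int\big(b\dot T-\operatorname{tr}Y\dot V+\bar\eta\dot G+\dot{\bar G}\eta\big)\,dx .$$
For $\varepsilon=1$ we attach to $R$ the matrix
$$P=\begin{pmatrix}-\frac12b_x&b&\bar\eta\\ c&\frac12b_x&\bar\eta_x+\bar\eta V+b\bar G\\ -\eta_x+V\eta+bG&\eta&Y+bV\end{pmatrix},$$
where $c=-\frac12b_{xx}+b(T+v^2)+\frac12(\bar\eta G+\bar G\eta)$. For general $\varepsilon$, replace $w$ by $w/\varepsilon$ and conjugate by $\operatorname{diag}(1,\varepsilon,1,1)$.

Now impose the zero curvature condition in $psl(2|2)$, that is, modulo scalar matrices:
$$\dot U=\varepsilon P_x+[P,U]-\rho I,\qquad \rho=\tfrac12(\bar\eta G-\bar G\eta).\tag{2}$$
The first row and the second column of (2) hold identically. Using $(v^2)^{\cdot}=\operatorname{tr}V\dot V$, the other entries give $\dot w=J(w,\varepsilon)R$, where
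$$\begin{aligned}
\dot T&=-\tfrac{\varepsilon}{2}b_{xxx}+2b_xT+bT_x-\operatorname{tr}VY_x+\tfrac32(\bar\eta_xG+\bar G\eta_x)+\tfrac12(\bar\eta G_x+\bar G_x\eta),\\
\dot V&=\varepsilon Y_x+(bV)_x+[Y,V]+(\eta\bar G-G\bar\eta)^\circ,\\
\dot G&=-\varepsilon\eta_{xx}+2V\eta_x+(V_x+T)\eta+bG_x+\tfrac32b_xG+YG,\\
\dot{\bar G}&=\varepsilon\bar\eta_{xx}+2\bar\eta_xV+\bar\eta(V_x-T)+b\bar G_x+\tfrac32b_x\bar G-\bar GY .
\end{aligned}\tag{3}$$
The symbol $^\circ$ denotes the traceless part. The operator $J$ is skew-adjoint and linear in $(w,\varepsilon)$. It is the Hamiltonian operator of the small $N=4$ algebra; its Jacobi identity is proved independently in Proposition 3.

Let $\mathcal A$ be the algebra of differential polynomials in $w$ with $v$, $v^{-1}$ and $(v+h)^{-1}$ adjoined.

**Proposition 1.** *There is a series $C=\sum_{i\ge0}\varepsilon^iC_i$ of functionals with densities in $\mathcal A$, with $C_i$ homogeneous of degree $-i$ in $w$, such that $J\,\delta C=0$. Its first term is*
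$$C_0=\int\Big(\frac{T}{2v}-\frac{\bar GVG}{4v^3}+\frac{p}{2v}\Big(\frac{q}{v+h}\Big)_x\Big)dx.\tag{4}$$

*Proof.* Group the components of $\Psi$ as $(\psi,\chi_1)$ and $(\varepsilon\psi_x,\chi_2)$. This splits $U$ and $P$ into $(1|1)\times(1|1)$ blocks. Consider the Riccati equation
$$\varepsilon Z_x=U_{21}+U_{22}Z-ZU_{11}-ZU_{12}Z,\qquad Z=\begin{pmatrix}r&\bar\theta\\ \theta&z\end{pmatrix}.$$
In components it reads
$$\begin{aligned}
\varepsilon r_x&=\varepsilon T+v^2-r^2+\varepsilon\bar G_2\theta-\bar\theta G_1-p\bar\theta\theta,\\
\varepsilon\bar\theta_x&=\varepsilon(\bar G_1+z\bar G_2)-(r+h+pz)\bar\theta,\\
\varepsilon\theta_x&=G_2-zG_1-(r+h+pz)\theta,\\
\varepsilon z_x&=q-2hz-pz^2-\theta\bar\theta .
\end{aligned}\tag{5}$$
At $\varepsilon=0$ it has the solution
$$r=v,\qquad \bar\theta=0,\qquad z=\frac{q}{v+h},\qquad \theta=\frac{G_2-zG_1}{2v},$$
for which $h+pz=v$.

Put $U_+=U_{11}+U_{12}Z$ and $U_-=U_{22}-ZU_{12}$. The linearization of the right side of the Riccati equation is $\dot Z\mapsto U_-\dot Z-\dot ZU_+$. At $\varepsilon=0$ each $U_\pm$ equals $\pm v$ plus a strictly triangular matrix, so this map is invertible. Hence the solution extends uniquely to a series in $\mathcal A[[\varepsilon]]$. Define
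$$C=\varepsilon^{-1}\int\operatorname{str}U_+\,dx=\varepsilon^{-1}\int(r-h-pz)\,dx .$$
The integrand $r-h-pz$ vanishes at $\varepsilon=0$. Its next order gives (4), after dropping a multiple of $(\log v)_x$. The system (5) is invariant under a common rescaling of $w,\varepsilon,r,\bar\theta$, which gives the homogeneity.

Let $\dot w=JR$ with $R$ arbitrary. By (2), the matrix
$$\dot Z=P_{21}+P_{22}Z-ZP_+,\qquad P_+=P_{11}+P_{12}Z,\tag{6}$$
solves the linearized Riccati equation. By uniqueness it is the variation of $Z$. It follows that
$$\dot U_+=\varepsilon P_{+,x}+[P_+,U_+]-\rho I .\tag{7}$$
A $(1|1)$ identity matrix has supertrace zero, so $\operatorname{str}\dot U_+$ is a total derivative. Thus $\langle\delta C,JR\rangle=0$ for all $R$, and skew-adjointness gives $J\delta C=0$. $\Box$

We now let the potentials depend on the energy:
$$w(\lambda)=\sum_{i=0}^nw_i\lambda^i,\qquad \varepsilon(\lambda)=\sum_{i=0}^{n-1}\varepsilon_i\lambda^i\not\equiv0,\qquad J(\lambda)=\sum_{i=0}^nJ_i\lambda^i,$$
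where $J_i=J(w_i,\varepsilon_i)$ and $\varepsilon_n=0$. The condition $\varepsilon_n=0$ makes the expansions below local, and it holds in all the examples of [8]. There are two cases, labelled by $d$.

- **KdV case** ($d=0$). We fix $w_n=(0,\frac12\sigma,0,0)$. The fields are $\mathbf w=(w_0,\dots,w_{n-1})$.
- **Harry Dym case** ($d=1$). We fix $w_0=(0,h_0\sigma,0,0)$ with $h_0$ constant. The fields are $\mathbf w=(w_1,\dots,w_n)$, in a region where $v(v+h)\neq0$ at $w_n$.

By homogeneity, $C$ is unchanged when $(w,\varepsilon)$ is replaced by $\lambda^{-n}(w,\varepsilon)$. Substitution therefore gives well defined series
$$C(\lambda)=\sum_{m\ge0}H_m\lambda^{-m},\qquad \mathcal R(\lambda)=\frac{\delta C}{\delta w}=\sum_{m\ge0}R_m\lambda^{-n-m},\qquad J(\lambda)\mathcal R(\lambda)=0 .$$
In the KdV case their coefficients are differential polynomials. The flows $\mathbf w_{t_m}=X_m$ are defined by
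$$w(\lambda)_{t_m}=\lambda^dJ(\lambda)\big(\lambda^{n+m}\mathcal R\big)_+,\qquad m\ge0,\tag{8}$$
where $+$ denotes the polynomial part in $\lambda$.

For a polynomial $f$ of degree at most $n$, define an $n\times n$ block operator $B_f$ by
$$B_f(\lambda,\mu)=\frac{f(\mu)J(\lambda)-f(\lambda)J(\mu)}{\mu-\lambda}=\sum_{i,j=0}^{n-1}B_f^{ij}\lambda^i\mu^j .\tag{9}$$
The index $i$ refers to the field $w_{i+d}$. For $f=\lambda^k$ we write $B_k$. Its blocks are
$$B_k^{ij}=J_{i+j+1-k}\quad(i,j<k),\qquad B_k^{ij}=-J_{i+j+1-k}\quad(i,j\ge k),$$
and the remaining blocks vanish. Here $J_i=0$ unless $0\le i\le n$.

Finally, for constant odd $\eta,\bar\eta$ let $Q$ act on every $w_i$ by $Qw=J(w,\varepsilon)(0,0,\eta,\bar\eta)$:
$$QT=\tfrac12(\bar\eta G_x+\bar G_x\eta),\quad QV=(\eta\bar G-G\bar\eta)^\circ,\quad QG=(V_x+T)\eta,\quad Q\bar G=\bar\eta(V_x-T).$$
It annihilates the fixed coefficient in both cases. Two such transformations satisfy
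$$[\tilde Q,Q]=(\bar\eta\tilde\eta-\tilde{\bar\eta}\eta)\,\partial ,\tag{10}$$
which is the $N=4$ supersymmetry algebra.

**Theorem 1.** *In both cases and for every $n\ge1$:*

1. *the equations (8) are local and linearly independent flows with the zero curvature representation (2);*
2. *every linear combination of $B_0,\dots,B_n$ is a Hamiltonian operator;*
3. *$X_m=B_k\,\delta H_{m+n+1-d-k}$ for $k=0,\dots,n$, the $H_m$ are in involution for every $B_k$, and the flows commute;*
4. *$Q$ preserves all $B_k$ and $H_m$, so every flow is $N=4$ supersymmetric.*

*Proof.* (1) Since $J\mathcal R=0$, the polynomial $J(\lambda^{n+m}\mathcal R)_+$ equals $-J(\lambda^{n+m}\mathcal R)_-$. It therefore has degree less than $n$, and (8) is consistent with the fixed coefficient. It has the form (3), hence the form (2).

On constant fields with $G=\bar G=0$, the density of $C$ is $\varepsilon^{-1}(\sqrt{v^2+\varepsilon T}-v)$. Hence
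$$\mathcal R=\big(1/2h(\lambda),0,0,0\big)\quad\text{at constant }w=(0,h(\lambda)\sigma,0,0).\tag{11}$$
Linearize (8) at such a point in the direction $p(\lambda)=\lambda^de^{\xi x}$. We obtain
$$p_{t_m}=\lambda^d\big[(\varepsilon\xi-2h)y_++\xi\, b_m\,p\big],\qquad b_m=(\lambda^{n+m}/2h)_+ ,$$
for some $y_+$. For generic $\lambda$ choose $\xi=2h(\lambda)/\varepsilon(\lambda)$, which removes the first term. A linear relation among the flows would then give one among the $b_m$. This is impossible, because $\deg b_m=m$.

(2) Let $f$ have $n$ distinct nonzero roots $\lambda_l$. The values $w(\lambda_l)$ are affine coordinates on the space of fields. In these coordinates $B_f$ has the blocks $(\lambda_l\lambda_{l'})^dB_f(\lambda_l,\lambda_{l'})$. By (9) it is the direct sum of the operators $\lambda_l^{2d}f'(\lambda_l)J(\lambda_l)$, so it is Hamiltonian. The Jacobi identity is a polynomial condition on $f$, and so it holds for all $f$.

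(3) We have $\delta C(\mu)/\delta w_j=\mu^j\mathcal R(\mu)$ and $J(\mu)\mathcal R(\mu)=0$. Therefore $B_k\delta C(\mu)$, written as a polynomial in $\lambda$, is
$$(\lambda\mu)^d\mu^k\,\frac{J(\lambda)\mathcal R(\mu)}{\mu-\lambda}=\sum_{m\ge0}X_m\,\mu^{k+d-n-m-1}.$$
This proves the formula for $X_m$. It also gives $B_k\delta H_m=B_{k+1}\delta H_{m-1}$ for $k<n$ and all $m$, with $H_m=0$ for $m<0$. Skew-adjointness then yields $\{H_l,H_m\}_k=\{H_{l+1},H_{m-1}\}_k$, and iteration gives zero. The bracket of $B_n$ reduces to that of $B_{n-1}$ by the same recursion. Hence the flows commute.

(4) Proposition 1 gives $QC(\lambda)=0$. In the coordinates used in (2), $Q$ is a Hamiltonian vector field on each summand. So it preserves $B_f$ for generic $f$, and by linearity for all $f$. $\Box$

**Proposition 2.** *The constraint $p=q=G_2=\bar G_2=0$ is preserved by the flows. Under the substitution*
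$$u=-2h-\vartheta(G_1+\bar G_1),\qquad \alpha=-G_1-\vartheta(T+h_x),\tag{12}$$
*the reduced hierarchies are those of [8].*

*Proof.* Changing the signs of $p,q,G_2,\bar G_2$ preserves $J$. It also preserves $C$, as one sees by changing the signs of $z,\theta$ in (5). The flows therefore restrict to the fixed point set, and they are Hamiltonian for the corresponding sub-blocks of the $B_k$.

Let $D=\partial_\vartheta+\vartheta\partial$. On the fixed point set, the equations (1) for $\psi,\chi_1$ are the two components of
$$(\varepsilon D^3+uD+\alpha)\big[e^{\int h/\varepsilon}(\psi+\vartheta\chi_1)\big]=0 .$$
Similarly, (3) is the component form of
$$\begin{pmatrix}\dot u\\ \dot\alpha\end{pmatrix}=\begin{pmatrix}2\varepsilon D^3+2\alpha-(Du)&-\varepsilon\partial^2-\alpha D+\partial u\\ \varepsilon\partial^2+u\partial+D\alpha&\alpha\partial+\partial\alpha\end{pmatrix}\begin{pmatrix}\eta_1+\vartheta(\frac12b_x-\nu)\\ b+\vartheta(\eta_1+\bar\eta_1)\end{pmatrix}.$$
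This is the operator $J$ of [8], where the flows are defined by truncating a series solution of $J\mathcal R=0$ as in (8). The normalization $V_n=\frac12\sigma$ becomes $u_n=-1$. $\Box$

*Remark.* The reduction keeps only the two supersymmetries with parameters $\eta_1,\bar\eta_1$.

## 3 Miura Maps and Modifications

Let $\Phi$ consist of the even pairs $(\phi,\pi)$, $(z,\beta)$ and the odd pairs $(\theta,\bar\kappa)$, $(\bar\theta,\kappa)$. In each pair $(a,a^*)$ we call $a$ the coordinate and $a^*$ the momentum. The constant Hamiltonian operator $K_0$ is the canonical one: $\dot\Phi=K_0\delta H$ means
$$\delta H=\int\sum(\delta a^*\,\dot a-\dot a^*\,\delta a)\,dx .$$
Put $S=\pi+\bar\kappa\theta+\kappa\bar\theta$, and define $w=M(\Phi,\varepsilon)$ by
$$\begin{aligned}
p&=-\beta,\qquad h=z\beta+\tfrac12(S-\varepsilon\phi_x),\\
q&=z^2\beta+z(S-\varepsilon\phi_x)+\varepsilon(z_x+\theta\bar\theta),\\
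G_1&=\kappa_x+\phi_x\kappa+\beta\theta,\qquad G_2=zG_1+S\theta+\varepsilon\theta_x,\\
\bar G_2&=\bar\kappa_x+\phi_x\bar\kappa-\beta\bar\theta,\qquad \bar G_1=-z\bar G_2+S\bar\theta+\varepsilon\bar\theta_x,\\
T&=\tfrac12(S+\varepsilon\phi_x)_x+\pi\phi_x+\beta z_x-\bar\kappa_x\theta-\kappa_x\bar\theta .
\end{aligned}\tag{13}$$
It will be important that $M$ is polynomial in $\varepsilon$ and that $K_0$ does not depend on $\varepsilon$.

**Proposition 3.** *The Fréchet derivative $M'$ satisfies $M'K_0M'^\dagger=J(M,\varepsilon)$. The operator $J$ is Hamiltonian.*

*Proof.* Both sides have degree one under a common rescaling of $\varepsilon$ and the momenta, so we may take $\varepsilon=1$. Put $r=\frac12(S+\phi_x)$. Then $\phi_x=r-h-pz$, and the formulas for $T,\bar G_1,G_2,q$ in (13) are exactly the equations (5).

Fix a covector $R$. There are two variations of $(w,Z,\phi)$ which preserve these five relations. The first is the Hamiltonian flow of $H_R=\langle R,M\rangle$. The second is $\dot w=JR$, combined with (6) and $\dot\phi=\operatorname{str}P_+$; see (7).

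Write $\hat\eta=\eta_2-z\eta_1$, $\check\eta=\bar\eta_1+z\bar\eta_2$ and $\hat\nu=\nu+zy_+$. After using (5), the second variation becomes
$$\begin{aligned}
\dot\phi&=b\phi_x-\tfrac12b_x-\hat\nu+\bar\eta_2\theta-\eta_1\bar\theta,\\
\dot z&=bz_x+y_--2\nu z-y_+z^2+\hat\eta\bar\theta+\check\eta\theta,\\
\dot\theta&=b\theta_x+\tfrac12b_x\theta-\hat\nu\theta-\hat\eta_x+\phi_x\hat\eta+\eta_1\theta\bar\theta,\\
\dot{\bar\theta}&=b\bar\theta_x+\tfrac12b_x\bar\theta-\hat\nu\bar\theta+\check\eta_x-\phi_x\check\eta+\bar\eta_2\theta\bar\theta .
\end{aligned}\tag{14}$$
Integrating by parts and comparing with (13) shows that
$$H_R=\int(\pi\dot\phi+\beta\dot z+\bar\kappa\dot\theta+\kappa\dot{\bar\theta})\,dx+(\text{terms free of momenta}).$$
So the first variation also acts on the coordinates by (14).

Let $\Delta=M'K_0M'^\dagger-J$. The difference of the two variations leaves $\phi,z,\theta,\bar\theta$ fixed and changes $w$ by $\Delta R$. The five relations then express all components of $\Delta R$ linearly through its components along $h,p,G_1,\bar G_2$. Thus $\Delta R=0$ as soon as these four components vanish.

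Take first the covectors dual to these four fields, those with only $\nu,y_-,\bar\eta_1,\eta_2$ nonzero. Hamilton's equations for the momenta are
$$\dot\beta=2\nu\beta,\quad \dot\pi=(\nu+\bar\eta_1\kappa+\bar\kappa\eta_2)_x,\quad \dot\kappa=\nu\kappa-\beta\eta_2,\quad \dot{\bar\kappa}=\nu\bar\kappa-\beta\bar\eta_1 .$$
Together with (14) they give
$$\dot p=2\nu p,\qquad \dot h=\nu_x-y_-p+\tfrac12(\bar\eta_1G_1+\bar G_2\eta_2),$$
$$\dot G_1=\nu G_1+2p\eta_{2,x}+p_x\eta_2,\qquad \dot{\bar G}_2=\nu\bar G_2+2p\bar\eta_{1,x}+p_x\bar\eta_1 .$$
These agree with (3), so $\Delta R=0$ for such $R$. Since $\Delta$ is skew-adjoint, the four components of $\Delta R$ now vanish for every $R$. Hence $\Delta=0$.

For $\varepsilon=1$ the linear parts of (13) are
$$-\beta,\quad \tfrac12(\pi-\phi_x),\quad z_x,\quad \kappa_x,\quad \theta_x,\quad \bar\kappa_x,\quad \bar\theta_x,\quad \tfrac12(\pi+\phi_x)_x .$$
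They and their derivatives are linearly independent. So no nonzero differential polynomial in $w$ vanishes under the substitution (13), and $J$ inherits the Jacobi identity from $K_0$. Rescaling and continuity extend this to all $\varepsilon$. $\Box$

We pass to general $n$ by truncated substitution, following [3, 5]. Consider the KdV case and fix $k$ with $0\le k\le n$. Let $\Phi_*$ be the point where $\pi=1$ and all other fields vanish, so that $M(\Phi_*,0)=w_n$. Define $\mathbf w=\mathcal M_k(\Phi_0,\dots,\Phi_{n-1})$ by
$$\begin{aligned}
w(\lambda)&\equiv M\Big(\sum_{i=0}^{k-1}\Phi_i\lambda^i,\ \varepsilon(\lambda)\Big)&&\bmod\lambda^k,\\
\lambda^{-n}w(\lambda)&\equiv M\Big(\Phi_*+\sum_{i=k}^{n-1}\Phi_i\lambda^{i-n},\ \lambda^{-n}\varepsilon(\lambda)\Big)&&\bmod\lambda^{k-n-1},
\end{aligned}\tag{15}$$
where the second line is an identity of series in $\lambda^{-1}$. Let $\hat B_k$ have the blocks $K_0$ for $i+j=k-1$, the blocks $-K_0$ for $i+j=n+k-1$, and zero elsewhere.

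**Proposition 4.** *We have $\mathcal M_k'\hat B_k\mathcal M_k'^\dagger=B_k$. The modified flows $\Phi_{t_m}=\hat B_k\,\delta(H_{m+n+1-k}\circ\mathcal M_k)$ commute, and $\mathcal M_k$ maps them to (8).*

*Proof.* Expand $M'$ along the first series in (15) as $\sum m_l\lambda^l$. For $i,j<k$, the $(i,j)$ block of the left side is
$$\sum_{a+a'=k-1}m_{i-a}K_0m_{j-a'}^\dagger .$$
This is the coefficient of $\lambda^{i+j+1-k}$ in $M'K_0M'^\dagger$. By Proposition 3 it equals $J_{i+j+1-k}$.

For $i,j\ge k$, the second series gives in the same way minus the coefficient of $\lambda^{i+j+1-k-n}$ in $\lambda^{-n}J(\lambda)$. This is $-J_{i+j+1-k}$. The mixed blocks vanish. Thus $\mathcal M_k$ is a Poisson map, and the rest follows from Theorem 1. $\Box$

*Remark.* In the Harry Dym case the same proof applies to the series $\Phi_*+\sum_{i=1}^k\Phi_i\lambda^i$ modulo $\lambda^{k+1}$ and $\sum_{i=k+1}^n\Phi_i\lambda^{i-n}$ modulo $\lambda^{k-n}$. Here $\Phi_*$ has $\pi=2h_0$.

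## 4 The Number of Local Hamiltonian Structures

This section concerns the KdV case. Put $K=J_n$. From (3),
$$KR=\big(-\nu_x,\ \tfrac12b_x\sigma+\tfrac12[Y,\sigma],\ \sigma\eta_x,\ \bar\eta_x\sigma\big).$$
By (4) and (11) we have $R_0=(1,0,0,0)$ and
$$R_1=\big(-2h,\ T\sigma+\tfrac12[\sigma,V_x],\ -\sigma G,\ -\bar G\sigma\big),\tag{16}$$
evaluated at $w_{n-1}$. Note that $KR_1=-w_{n-1,x}$. The flow $X_0$ is translation, and the first nontrivial flow $X=X_1$ is
$$w(\lambda)_t=\lambda\,w(\lambda)_x+J(\lambda)R_1 .\tag{17}$$

By a *local operator* we mean a matrix differential operator whose coefficients are complex differential polynomials in $\mathbf w$. No bound on its order and no supersymmetry are assumed. If (17) is Hamiltonian with respect to $B$, then
$$X(B)=X'B+BX'^\dagger .\tag{18}$$

**Theorem 2.** *The even skew-adjoint local operators satisfying (18) are exactly the linear combinations of $B_0,\dots,B_n$. They form a space of dimension $n+1$. The same holds for the reduced system of Proposition 2.*

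*Proof.* We give the proof for both systems at once. For the reduced system, omit the fields $p,q,G_2,\bar G_2$.

A shift of $\lambda$ is an affine change of the fields. It preserves the span of the $B_k$ and adds a multiple of $\mathbf w_x$ to $X$. We may therefore assume $\varepsilon(0)\neq0$.

*Step 0: the recursion operator.* The operator $B_0$ is block anti-triangular with $-K$ on the antidiagonal. So it is invertible as a pseudodifferential operator. On vectors $\dot w(\lambda)$ of degree less than $n$, define
$$\Lambda\dot w=\lambda\dot w-J(\lambda)K^{-1}\dot w_{n-1}.$$
This is multiplication by $\lambda$ modulo $J(\lambda)$. For $\deg f<n$, formula (9) gives $B_{\lambda f}=\lambda B_f+f(\mu)J(\lambda)$. The coefficient of $\lambda^{n-1}$ in $B_f$ is $-f(\mu)K$. Hence $B_{\lambda f}=\Lambda B_f$, and $B_f=f(\Lambda)B_0$ for $\deg f\le n$.

Call a pseudodifferential operator $E$ *invariant* if $X(E)=[X',E]$. Products of invariant operators are invariant. The operator $\Lambda=B_1B_0^{-1}$ is invariant, and so is $E=BB_0^{-1}$ for any solution $B$ of (18).

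Consider the constant backgrounds
$$T=\tau(\lambda),\quad \deg\tau<n,\qquad V=\tfrac12\lambda^n\sigma,\qquad G=\bar G=0 .$$
They are stationary for $X$. On them we replace $\partial$ by its symbol $\xi$. By (3), $\Lambda$ splits into block companion matrices. Their characteristic polynomials, up to factors independent of $\lambda$, are as follows.

| fields | characteristic polynomial | charge |
|---|---|---|
| $(T,h)$ | $\lambda^{2n}-\varepsilon^2\xi^2+4\varepsilon\tau$ | $0$ |
| $p$ | $\lambda^n-\varepsilon\xi$ | $2$ |
| $q$ | $\lambda^n+\varepsilon\xi$ | $-2$ |
| $G_1$ and $\bar G_2$, each | $\xi\lambda^n-\varepsilon\xi^2+\tau$ | $1$ |
| $G_2$ and $\bar G_1$, each | $\xi\lambda^n+\varepsilon\xi^2-\tau$ | $-1$ |

Linearizing (17) gives
$$X'=\xi\Lambda+\tau_{n-1}\cdot(\text{charge}).\tag{19}$$
We call $\mathbf w=0$ the vacuum and write $E_0,\Lambda_0$ for the symbols there. They are rational in $\xi$.

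*Step 1: $E_0$ commutes with the supersymmetries.* Take $\tau$ independent of $\lambda$, fix $\xi\ne0$, and let $\tau\to\infty$.

If $n\ge2$, the eigenvalues of (19) on the odd fields have exact order $\tau^{1/n}$. Those on the even fields are $O(\tau^{1/(n+1)})$, because $\deg\varepsilon<n$.

If $n=1$, the eigenvalues on the odd fields are $\pm\varepsilon\xi^2$. Those on the even fields are $\pm(\varepsilon\xi^2+2\tau)$ and $\pm\xi\sqrt{\varepsilon^2\xi^2-4\varepsilon\tau}$, which are unbounded.

In either case, the characteristic polynomials of the even and odd parts of $X'$ have a resultant which is a nonzero polynomial in $(\xi,\tau)$. An invariant operator commutes with $X'$ on these backgrounds. Its blocks connecting even and odd fields therefore vanish there for all $\tau$, including $\tau=0$.

Since $Q$ commutes with $X$, the Lie derivative $Q(E)-[Q',E]$ is invariant. At the vacuum it equals $-[Q',E_0]$, which has only blocks connecting even and odd fields. Hence $[Q',E_0]=0$.

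*Step 2: $E_0$ is a function of $\Lambda_0$.* We work over the algebraic closure of $\mathbb C(\xi)$. The polynomials $\lambda^n\mp\varepsilon\xi$ are irreducible over $\mathbb C(\xi)$ and coprime, because $\varepsilon(0)\neq0$. By the table, $\Lambda_0$ is diagonalizable with $2n$ distinct eigenvalues. Each eigenspace has dimension $(2|2)$, or $(1|1)$ for the reduced system.

Both $E_0$ and $Q'$ commute with $X'=\xi\Lambda_0$, so they act on each eigenspace. By (10), the four supersymmetries generate there a nondegenerate Clifford algebra, which is the full $4\times4$ matrix algebra. For the reduced system the two supersymmetries generate the full $2\times2$ matrix algebra. So $E_0$ is a scalar on each eigenspace. Thus
$$E_0=F(\Lambda_0,\xi),\qquad F\in\mathbb C(\xi)[\lambda],\quad \deg_\lambda F<2n .$$

The operators $B$, $B_0$ and $B_1$ are skew-adjoint. This gives $\Lambda B_0=B_0\Lambda^\dagger$, and then $F(\Lambda_0,\xi)=F(\Lambda_0,-\xi)$. The minimal polynomial of $\Lambda_0$ has degree $2n$, so $F$ is even in $\xi$. On the spectrum we have $\xi^2=\lambda^{2n}/\varepsilon(\lambda)^2$. Substituting this into $F$, we find coprime polynomials $f,g\in\mathbb C[\lambda]$, with $g\ne0$, such that
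$$g(\Lambda_0)E_0=f(\Lambda_0).$$

*Step 3: an invariant operator which vanishes at the vacuum is zero.* Suppose that $W\neq0$ is such an operator. Let $W_s$, with $s\ge1$, be its homogeneous part of lowest degree in $\mathbf w$.

Substitute $\mathbf w=\sum_{l=1}^s\mathbf c_le^{\xi_lx}$ in $W_s$ and apply it to $\mathbf c\,e^{\xi x}$. The part linear in each $\mathbf c_l$ is a nonzero tensor $\mathcal W$, with entries in the integral domain $\mathbb C[\xi_1,\dots,\xi_s]((\xi^{-1}))$. Let $A(\xi)=\xi\Lambda_0(\xi)$ be the polynomial symbol of the linear part of $X$. The degree $s$ part of the invariance condition is
$$A\Big(\xi+\sum_l\xi_l\Big)\mathcal W(\mathbf c_1,\dots,\mathbf c_s,\mathbf c)=\mathcal W(\mathbf c_1,\dots,\mathbf c_s,A(\xi)\mathbf c)+\sum_l\mathcal W(\dots,A(\xi_l)\mathbf c_l,\dots).$$
The determinant of this linear system is a product of factors
$$\omega\Big(\xi+\sum_l\xi_l\Big)-\omega_0(\xi)-\sum_l\omega_l(\xi_l),$$
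where each of $\omega,\omega_0,\omega_l$ is an eigenvalue branch of $A$.

If one factor vanished identically, applying $\partial_\xi\partial_{\xi_1}$ would give $\omega''=0$. But every branch is $\xi\lambda(\xi)$ with $\lambda^n=\pm\varepsilon(\lambda)\xi$. As $\xi\to0$ it behaves like a nonzero multiple of $\xi^{1+1/n}$, so it is not affine. The determinant is therefore nonzero, and $\mathcal W=0$, a contradiction.

Applying this to $g(\Lambda)E-f(\Lambda)$, we obtain
$$g(\Lambda)B=f(\Lambda)B_0 .\tag{20}$$

*Step 4: locality.* Evaluate (20) on a background with arbitrary $\tau(\lambda)$. Apply it to the covector whose only nonzero entry is $\eta_1=e^{\xi x}$ in the last block, and take the $G_1$ component. On this component $\Lambda$ is multiplication by $\lambda$ modulo
$$\Gamma=\xi\lambda^n-\varepsilon(\lambda)\xi^2+\tau(\lambda).$$
The operator $B_0$ contributes the constant polynomial $-\xi$. The operator $B$ contributes some $y$ of degree less than $n$ in $\lambda$. Because $B$ is local, $y$ is a polynomial in $\xi$ and in the coefficients of $\tau$. Thus
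$$g\,y\equiv-\xi f\pmod\Gamma .$$

Suppose that $g(\lambda_0)=0$. Take $\xi=1$ and choose $\tau$ so that $\Gamma(\lambda_0)=0$. Then $f(\lambda_0)=0$, contrary to coprimality. So we may take $g=1$, and $y$ is the remainder of $-\xi f$ modulo $\Gamma$.

Suppose next that $l=\deg f>n$, and take $\tau(\lambda)=\tau_{n-1}\lambda^{n-1}$. By induction on $l$, the term of highest degree in $\tau_{n-1}$ in the remainder of $\lambda^l$ is
$$(-\tau_{n-1}/\xi)^{\,l-n+1}\lambda^{n-1}.$$
Lower powers of $\lambda$ give lower degrees in $\tau_{n-1}$. So $y$ contains the negative power $\xi^{n-l}$, which is impossible.

Hence $\deg f\le n$ and $B=B_f$. Conversely, every $B_f$ satisfies (18) by Theorem 1. The $B_k$ are linearly independent, since the eigenvalues of $\Lambda_0$ are not constant in $\xi$. $\Box$

*Remarks.*

- There is no odd local Hamiltonian structure either. For an odd solution $B$ of (18), the vacuum symbol of $BB_0^{-1}$ vanishes by the argument of Step 1. Step 3 then gives $B=0$.
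- Take $\varepsilon=1$ and set the fermions of the reduced system to zero. The linear problem becomes $\psi_{xx}=(h^2+T)\psi$, with a general potential of degree $2n$ and constant leading coefficient. Its flows have $2n+1$ local Hamiltonian structures [3]. By Theorem 2, only a subspace of dimension $n+1$ extends to local structures of the supersymmetric system.
- We have not proved an analogue of Theorem 2 for the Harry Dym case.

## 5 Examples

**Eight Component Case.** Take $n=1$ in the KdV case and write $w$ for $w_0$. The flow (17) is $w_t=\mathcal F(w,\varepsilon)$, where $\mathcal F(w,\varepsilon)=J(w,\varepsilon)R_1$ is given by
$$\begin{aligned}
T_t&=(\varepsilon h_{xx}-4hT+pq_x-qp_x-2\bar G\sigma G)_x,\\
h_t&=(\varepsilon T-2h^2+pq)_x,\\
p_t&=\varepsilon p_{xx}-4hp_x-2h_xp+2Tp-2G_1\bar G_2,\\
q_t&=-\varepsilon q_{xx}-4hq_x-2h_xq-2Tq+2G_2\bar G_1,\\
G_t&=(\varepsilon\sigma G_x-4hG+[\sigma,V]G)_x,\\
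\bar G_t&=-(\varepsilon\bar G_x\sigma+4h\bar G+\bar G[\sigma,V])_x .
\end{aligned}$$
The operators $B_1=J$ and $B_0=-K$ are the small $N=4$ bracket and the bracket obtained from it by a constant shift of the current. This is the Hamiltonian pair of [11], and Theorem 2 shows that it has no further local member. For $\varepsilon=1$ the reduction (12) gives the system
$$u_t=-u_{xx}+2uu_x+2(D\alpha)_x,\qquad \alpha_t=\alpha_{xx}+2(u\alpha)_x$$
of [8].

In the Harry Dym case take $\varepsilon=1$ and $h_0=0$, and write $w$ for $w_1$. From (4), the $t_0$ flow is
$$T_t=-\Big(\frac1{4v}\Big)_{xxx},\qquad G_t=\Big(\frac{VG}{4v^3}\Big)_{xx},\qquad \bar G_t=-\Big(\frac{\bar GV}{4v^3}\Big)_{xx},$$
$$V_t=\Big(\frac{[V,V_x]}{8v^3}+\frac{TV-(G\bar G)^\circ}{4v^3}-\frac{3(\bar GVG)\,V}{8v^5}\Big)_x .$$
It is bi-Hamiltonian and $N=4$ supersymmetric. It is also invariant under all constant $SL(2)$ rotations of $V,G,\bar G$, whereas the KdV case keeps only the diagonal ones.

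**Sixteen Component Case.** Take $n=2$ and $\varepsilon=1$ in the KdV case. With $R_1$ given by (16) at $w_1$, the first flow is
$$w_{0,t}=J(w_0,1)R_1,\qquad w_{1,t}=w_{0,x}+\mathcal F(w_1,0).$$
It is $N=4$ supersymmetric and tri-Hamiltonian, with
$$B_0=\begin{pmatrix}-J_1&-K\\-K&0\end{pmatrix},\qquad B_1=\begin{pmatrix}J_0&0\\0&-K\end{pmatrix},\qquad B_2=\begin{pmatrix}0&J_0\\J_0&J_1\end{pmatrix}.$$
Its Hamiltonian for $B_2$ is
$$H_2=\int T\big|_{w_0}\,dx+\int\big(pq_x-2hT-\bar G\sigma G\big)\big|_{w_1}\,dx .$$
The Miura map for $B_2$ is $w_0=M(\Phi_0,1)$, $w_1=M'(\Phi_0,1)\Phi_1$. The reduction (12) gives the four superfield system of [8]. By Theorem 2, neither system has a fourth local Hamiltonian structure.

## References

[1] M. Jaulent and I. Miodek, Lett. Math. Phys. 1 (1976) 243.

[2] L. Martínez Alonso, J. Math. Phys. 21 (1980) 2342.

[3] M. Antonowicz and A. P. Fordy, Physica D 28 (1987) 345; J. Phys. A 21 (1988) L269; Commun. Math. Phys. 124 (1989) 465.

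[4] A. G. Reyman and M. A. Semenov-Tian-Shansky, Phys. Lett. A 130 (1988) 456; A. P. Fordy, A. G. Reyman and M. A. Semenov-Tian-Shansky, Lett. Math. Phys. 17 (1989) 25.

[5] I. Marshall, Commun. Math. Phys. 133 (1990) 509.

[6] A. V. Bolsinov, A. Yu. Konyaev and V. S. Matveev, arXiv:2206.12942; M. Błaszak, K. Marciniak and B. M. Szablikowski, arXiv:2603.25352.

[7] M. Antonowicz and A. P. Fordy, Commun. Math. Phys. 124 (1989) 487.

[8] Q. P. Liu, *Fully supersymmetric hierarchies from a energy dependent super Hill operator*, arXiv:solv-int/9702002.

[9] C. A. Laberge and P. Mathieu, Phys. Lett. B 215 (1988) 718.

[10] J. C. Brunelli and A. Das, arXiv:hep-th/9505093.

[11] F. Delduc and E. Ivanov, Phys. Lett. B 309 (1993) 312; F. Delduc, E. Ivanov and S. Krivonos, J. Math. Phys. 37 (1996) 1356.

[12] F. Delduc and L. Gallot, arXiv:solv-int/9609008; E. Ivanov and S. Krivonos, arXiv:hep-th/9609191.

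[13] E. Ivanov, S. Krivonos and F. Toppan, arXiv:hep-th/9703224.

[14] V. G. Kac and M. Wakimoto, Adv. Math. 185 (2004) 400.

[15] S. Matsuda, Phys. Lett. B 282 (1992) 56.

[16] V. E. Zakharov and E. I. Schulman, Physica D 1 (1980) 192; J. A. Sanders and J. P. Wang, J. Differential Equations 147 (1998) 410.
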